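\documentclass[a4paper,11pt]{article}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{\bf Gauge invariances of relativistic higher derivative field theories -- a local Hamiltonian analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hamiltonian analysis of the extended Maxwell-Chern-Simons model in the equivalent first order formalism is generalised to all free relativistic theories of tensor fields. The derivative order, the spin content and the dimension are arbitrary. The background may be Minkowski, de Sitter or anti-de Sitter space, with any spacelike slicing. Dirac's algorithm is shown to terminate and to be local in space: the second class constraints can always be separated, and the Dirac brackets are differential operators. The gauge generator is constructed and mapped exactly to the symmetries of the action. The number of its independent parameters equals the number of primary first class constraints. In Minkowski space the number of constraints of each type is obtained in closed form.
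\end{abstract}

\section{Introduction}

Lagrangians containing higher derivatives have a long history, which includes the canonical formalism of Ostrogradski \cite{ostro} and the electrodynamics of Podolsky \cite{podolsky}. Much of the later interest in them has come from gravity \cite{stelle} and from extensions of the Chern-Simons term in $2+1$ dimensions \cite{deser}. These models are gauge theories, and their canonical treatment follows Dirac \cite{D,HT}. One finds the constraints, removes the second class ones by means of Dirac brackets, and assembles the first class ones into a gauge generator \cite{cast,BRR}.

For higher derivative systems this programme is conveniently carried out in an equivalent first order formalism \cite{pl,bmp}, where the time derivatives of the fields become new fields. It was pointed out in \cite{bmp} that the definitions of the new fields place additional restrictions on the gauge transformations, and that these may reduce the number of independent parameters. Mukherjee and Paul \cite{MP} applied the method to the extended Maxwell-Chern-Simons model
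\begin{equation}
S=\int d^3x\left(-\frac14F_{\mu\nu}F^{\mu\nu}+\frac g2\,\epsilon^{\alpha\beta\gamma}\,\Box A_\alpha\,\partial_\beta A_\gamma\right).
\label{mcs}
\end{equation}
They classified its constraints, computed the Dirac brackets, and obtained a one parameter generator which reproduces the U(1) symmetry. The model and its massive version have since been analysed by other methods \cite{sararu,escalante}, and Hamiltonian formulations of the Chern-Simons extensions of arbitrary order were given in \cite{AKL}.

Each of these calculations succeeds because the matrices that have to be inverted turn out to have local inverses. Nothing in Dirac's algorithm guarantees this. In a field theory the brackets of the constraints are differential operators in space. Their inverses are in general integral operators, and their ranks may change with the spatial momentum. The general quadratic theory has been analysed by Gitman and Tyutin \cite{GT} and by Deriglazov \cite{deri}, but with the linear algebra of mechanical systems, which gives no control over locality in space. For arbitrary spin without gauge freedom, local commutators follow from the Klein-Gordon divisor \cite{taka}, a device which needs an invertible wave operator. Lyakhovich and Piontkovski \cite{LP} name the possible loss of spatial locality as a reason to avoid the Dirac algorithm altogether. Their covariant approach, continued with Sharapov \cite{LPS}, counts the degrees of freedom of any linear system with constant coefficients. It does not provide the constraints, the brackets or the generator.

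In this paper we show that the loss of locality never occurs in a free relativistic theory. We consider any covariant quadratic action for $N$ commuting tensor field components, of any derivative order, on a spacetime of constant curvature sliced by spacelike hypersurfaces. Let $r$ be the rank of its wave operator, defined precisely in Sec.~3.1. We prove the following.
\begin{enumerate}
\item Dirac's algorithm ends after finitely many steps. The second class constraints are separated by local projectors and their bracket matrix has a local inverse. The Dirac brackets are differential operators, for which we give a formula.
\item There are exactly $N-r$ primary first class constraints (PFCs) and exactly $N-r$ independent gauge parameters. The gauge generators are in one to one correspondence with the gauge symmetries of the action. The additional restrictions of \cite{bmp,MP} never remove a parameter.
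\item In Minkowski space with inertial time, the numbers of constraints of all four types follow from the degrees of the $r\times r$ minors of the wave operator. All gauge symmetries can be written locally in terms of $N-r$ parameters if and only if the first class constraints can be chosen irreducible.
\end{enumerate}
No regularity of the constraints is assumed. No gauge is fixed and no Stueckelberg field is introduced.

The paper is organised as follows. Sec.~2 reviews the first order formalism. In Sec.~3 the constraints are separated and the Dirac brackets are computed. The gauge generator is constructed in Sec.~4. In Sec.~5 the constraints are counted in Minkowski space and the results of \cite{MP} are recovered. Sec.~6 treats curved backgrounds and general slicings. We conclude in Sec.~7.

\section{General formalism -- a review}

Let $\phi$ be a column of $N$ real fields in $d+1\ge2$ dimensions, with the action
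\begin{equation}
S=\frac12\int dt\,d^dx\;\phi\cdot K\phi ,\qquad K^\dagger=K .
\label{action}
\end{equation}
Here $K$ is a matrix differential operator, which includes the volume density, and $\dagger$ is the formal adjoint. A gauge symmetry is a transformation $\delta\phi=R\epsilon$, where $R$ is a differential operator with $KR=0$.

We call a matrix {\it local} if its entries are differential operators in the spatial coordinates only. Their coefficients may depend smoothly on $t$ and $x$. Put $\tau=\partial_t$. As an algebraic device we use formal series $\sum_{j\le n}a_j\tau^j$ with local $a_j$, and say that such a series is $O(\tau^n)$. They are multiplied by the rules
\[
\tau a=a\tau+\dot a,\qquad \tau^{-1}a=a\tau^{-1}-\dot a\tau^{-2}+\ddot a\tau^{-3}-\dots,
\]
so that leading coefficients multiply, and $\tau^\dagger=-\tau$. Differential operators are polynomials in $\tau$. Every series is uniquely the sum of a polynomial and a term $O(\tau^{-1})$, and this decomposition respects the adjoint. A polynomial which is $O(1)$ is local.

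Choose $\nu\ge0$ with $K=O(\tau^{2\nu+1})$. We can write
\begin{equation}
K=\Lambda^\dagger\cM\Lambda,\qquad \Lambda=(1,\tau,\dots,\tau^\nu)^T,
\label{KM}
\end{equation}
where $\cM=\cM^\dagger$ is a polynomial of degree at most one. Indeed, a leading term $k\tau^{2j}$ of $K$ is removed by subtracting $(-1)^j(\tau^j)^\dagger k\tau^j$, and a leading term $k\tau^{2j+1}$ by subtracting $(-1)^j(\tau^j)^\dagger(k\tau+\frac12\dot k)\tau^j$. Any choice of $\nu$ and $\cM$ is allowed in what follows. Introducing $\xi_j=\tau^j\phi$ as independent fields, we get the equivalent first order Lagrangian
\begin{equation}
\mathcal L'=\frac12\,\xi\cdot\cM\xi+\sum_{j=1}^\nu\lambda_j\cdot(\xi_j-\dot\xi_{j-1}) .
\label{first}
\end{equation}
For the model (\ref{mcs}) with $\nu=1$ this is, up to a total derivative, the Lagrangian used in \cite{MP}. Collect the $(2\nu+1)N$ fields in $X=(\xi,\lambda)$. The action becomes $\frac12\int X\cdot\cK X$, where
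\begin{equation}
\cK=\cK^\dagger=\Omega\tau-H
\end{equation}
with $\Omega$ and $H$ local and $\Omega^\dagger=-\Omega$.

The $\lambda$ equations give $\xi=\Lambda\xi_0$. The equations of $\xi_\nu,\dots,\xi_1$ then express $\lambda_\nu,\dots,\lambda_1$ in turn as differential operators acting on $\xi_0$, and the last equation is $K\xi_0=0$. The same elimination applies to columns of series. Hence the gauge symmetries of (\ref{first}) and (\ref{action}) correspond one to one through $\delta\phi=\delta\xi_0$.

Let $\pi$ be the momenta conjugate to $X$. The primary constraints and their brackets are
\begin{equation}
\chi=\pi+\tfrac12\Omega X\approx0,\qquad \{X,\chi\}=1,\qquad \{\chi,\chi\}=\Omega .
\label{primary}
\end{equation}
A bracket is written here as the operator which acts on $\delta^d(x-x')$. The total Hamiltonian is $\int(\frac12X\cdot HX+v\cdot\chi)$. It gives $\dot X=v$, and conservation of $\chi$ requires $\Omega v=HX$.

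The secondary constraints have the form $\ell X$ with $\ell$ a local row. Suppose that $\ell X$ is a constraint already found, possibly zero, and that $\ell=a\Omega$ for a local row $a$. Then $\ell X-a\chi$ commutes with $\chi$, and its conservation gives the constraint
\begin{equation}
(\tau\ell-a\cK)X\approx0 ,
\label{step}
\end{equation}
in which $\tau$ cancels. Dirac's algorithm consists in repeating this step and taking local linear combinations.

Every row obtained in this way has the form $b\cK$ with $b$ a polynomial. Conversely, suppose that $\sum_{j\le s}\tau^j\ell_j-\sum_{j<s}\tau^ja_j\cK$ is local, where the $\ell_j$ are produced by the algorithm and the $a_j$ are local. If $s\ge1$, the coefficient of $\tau^s$ gives $\ell_s=a_{s-1}\Omega$. By (\ref{step}) we may absorb $\tau\ell_s-a_{s-1}\cK$ in $\ell_{s-1}$, which lowers $s$. Starting with all $\ell_j=0$, we conclude that {\it the secondary constraints are precisely the local rows of the form $b\cK$.}

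\section{Hamiltonian analysis in the equivalent first order formalism}

\subsection{A consequence of Lorentz invariance}

Consider first Minkowski space in inertial coordinates. The fields may carry any finite dimensional representation of the connected Lorentz group. The entries of $K$ are polynomials in $p_\mu=\partial_\mu$. Let $r$ be the rank of this matrix and let $\delta$ be the largest total degree of its $r\times r$ minors.

By Lorentz invariance the minors transform linearly among themselves, and so do their homogeneous parts of degree $\delta$. If all these parts vanished at $p=(1,0,\dots,0)$, they would vanish on an open cone and therefore identically. So there is a minor
\begin{equation}
f=f_0\tau^\delta+O(\tau^{\delta-1}),\qquad f_0\ \text{a nonzero constant}.
\end{equation}
It is invertible as a series. Let $Y$ be the inverse of the corresponding submatrix of $K$, put in the transposed position and completed by zeros. Since $K$ has rank $r$, we have $KYK=K$. By Cramer's rule each entry of $YK$ is zero or, up to sign, a minor divided by $f$. In every minor the coefficient of $\tau^\delta$ is a constant and no higher power occurs. Thus $Y$ has the following properties.
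\begin{enumerate}
\item[(a)] $KYK=K$.
\item[(b)] $P\equiv1-YK=P_0+O(\tau^{-1})$, where $P_0$ contains no derivatives.
\item[(c)] $Pf$ is a polynomial, for some polynomial $f$ whose leading coefficient is a nowhere vanishing scalar function $f_0$.
\end{enumerate}
By (a), $P$ and $P_0$ are projectors and $KP=0$. Taking the trace, we see that $P_0$ has rank $N-r$.

Until the end of Sec.~4 we use nothing but (a)--(c), and we allow the coefficients to depend on $t$ and $x$. In that generality $r$ is defined by ${\rm rank}\,P_0=N-r$. The three properties will be proved for curved backgrounds in Sec.~6.

\subsection{Passage to the first order operator}

The operator $\cK$ is a block Kronecker pencil in the sense of \cite{dopico}, and its behaviour at large $\tau$ is fixed by that of $K$. To see this, make the formal substitution
\[
\phi'=\xi_\nu,\qquad \eta_j=\tau^{-1}\xi_j-\xi_{j-1}\quad(j=1,\dots,\nu).
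\]
Its inverse has the form $\xi=\Lambda\tau^{-\nu}\phi'+V\eta$ with $V=O(1)$. The multiplier term in (\ref{first}) becomes $\lambda\cdot\tau\eta$. All other terms containing $\eta$ are absorbed by the shift
\[
\lambda'=\lambda-\tau^{-1}V^\dagger\cM\left(\Lambda\tau^{-\nu}\phi'+\tfrac12V\eta\right),
\]
whose coefficients are $O(1)$ because $\cM=O(\tau)$. So $X=\cQ\,(\phi',\eta,\lambda')^T$, where $\cQ$ and $\cQ^{-1}$ are both $O(1)$, and
\begin{equation}
\cQ^\dagger\cK\cQ=K'\oplus\begin{pmatrix}0&-\tau\\ \tau&0\end{pmatrix},\qquad K'=(\tau^{-\nu})^\dagger K\tau^{-\nu}.
\label{congr}
\end{equation}
The series $Y'=\tau^\nu Y(\tau^\nu)^\dagger$ satisfies $K'Y'K'=K'$ and $Y'K'=\tau^\nu YK\tau^{-\nu}=O(1)$. Take the direct sum of $Y'$ and the inverse of the second block, and multiply by $\cQ$ on the left and $\cQ^\dagger$ on the right. The result $\cY$ obeys $\cK\cY\cK=\cK$ and $\cY\cK=O(1)$. Therefore $U=\cY\cK\cY^\dagger$ satisfies
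\begin{equation}
U^\dagger=U,\qquad \cK U\cK=\cK,\qquad U\cK U=U,\qquad U\cK=\cY\cK=O(1).
\label{U}
\end{equation}

\subsection{Separation of the constraints}

For a pencil of numerical matrices, the polynomial part of the inverse describes the blocks at infinity of the Kronecker form \cite{gant}. With (\ref{U}) the same idea can be used without dividing by any spatial operator. Write
\[
U=\Pi+\Xi,\qquad \Pi\ \text{a polynomial},\quad \Xi=O(\tau^{-1}).
\]
Both parts are self-adjoint. The operator
\begin{equation}
E=\Pi\cK=U\cK-\Xi\cK
\end{equation}
is a polynomial and is $O(1)$. Hence it is local, and so is $E^\dagger=\cK\Pi$. Now
\[
U=U\cK U=\Pi\cK\Pi+E\Xi+\Xi E^\dagger+\Xi\cK\Xi ,
\]
and the last three terms are $O(\tau^{-1})$. Comparing polynomial parts gives $\Pi\cK\Pi=\Pi$. It follows that $E^2=E$ and $\cK E=\cK\Pi\cK=E^\dagger\cK$. The operator $\cK$ thus splits into two blocks. On the range of $E$ it has the polynomial inverse $\Pi$. The other block is
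\begin{equation}
\cK_0=\cK(1-E)=(1-E)^\dagger\cK=\cK\Xi\cK\equiv\Omega_0\tau-H_0 ,
\label{K0}
\end{equation}
with $\Omega_0=\Omega(1-E)=(1-E)^\dagger\Omega$.

Multiplying (\ref{K0}) by $(1-E)^\dagger$ on the left and by $1-E$ on the right gives $\cK_0\Xi\cK_0=\cK_0$. Define $\Xi_0$ and the local operator $J$ by
\begin{equation}
\Xi_0=(1-E)\,\Xi\cK_0\Xi\,(1-E)^\dagger=J\tau^{-1}+O(\tau^{-2}).
\label{J}
\end{equation}
Then $\Xi_0^\dagger=\Xi_0$, $\cK_0\Xi_0\cK_0=\cK_0$ and $\Xi_0\cK_0\Xi_0=\Xi_0$. The leading coefficients yield
\begin{equation}
J^\dagger=-J,\qquad \Omega_0J\Omega_0=\Omega_0,\qquad J\Omega_0J=J,\qquad EJ=0=JE^\dagger .
\end{equation}
Consequently
\begin{equation}
E,\qquad E_z=J\Omega_0,\qquad E_u=1-E-E_z
\end{equation}
are local projectors whose pairwise products vanish. They satisfy $\Omega E_z=\Omega_0$ and $\Omega E_u=0$.

We can now sort the secondary constraints. The rows of $E=\Pi\cK$ are among them. If $\ell=b\cK$ is any other, then $\ell(1-E)=b\cK_0$. So the secondary constraints are generated by $EX$ and by the set
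\begin{equation}
\cI=\{\text{local rows of the form } b\cK_0,\ b \text{ a polynomial}\}.
\end{equation}
Take $\ell=b\cK_0$ and $\ell'=b'\cK_0$ in $\cI$. We have $\ell=\ell\,\Xi_0\cK_0$, whose leading term is $\ell E_z$. Also $\ell\,\Xi_0\ell'^\dagger=b\cK_0b'^\dagger$ is a polynomial and is $O(\tau^{-1})$, so it vanishes. We obtain
\begin{equation}
\ell E_z=\ell,\qquad \ell J\ell'^\dagger=0\qquad(\ell,\ell'\in\cI).
\label{iso}
\end{equation}

\subsection{Reduction of second class constraints}

Consider the constraints
\begin{equation}
\theta=(E^\dagger\chi,\ EX,\ E_z^\dagger\chi)^T .
\label{theta}
\end{equation}
Their bracket matrix $\Delta=\{\theta,\theta\}$ follows from (\ref{primary}). Together with its inverse it reads
\begin{equation}
\Delta=\begin{pmatrix}E^\dagger\Omega E&-E^\dagger&0\\ E&0&0\\ 0&0&\Omega_0\end{pmatrix},\qquad
\Delta^{-1}=\begin{pmatrix}0&E&0\\ -E^\dagger&E^\dagger\Omega E&0\\ 0&0&J\end{pmatrix}.
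\end{equation}
The inverse is taken on the space where $\theta$ has its values, that is, $\Delta\Delta^{-1}={\rm diag}(E^\dagger,E,E_z^\dagger)$. Thus the $\theta$ are second class and $\Delta^{-1}$ is local. Since $\{X,\theta\}=(E,0,E_z)$, the Dirac bracket is
\begin{equation}
[X,X]=-\{X,\theta\}\,\Delta^{-1}\{\theta,X\}=J .
\label{dirac}
\end{equation}

The remaining constraints are $E_u^\dagger\chi$ and $\ell X$ with $\ell\in\cI$. The former commute with $\theta$ and with each other, because $\Omega E_u=0$ and $EE_u=0$. Conversely, if $a\chi$ commutes with $\theta$, then $aE^\dagger=0$ and $a\Omega_0=0$, so that $a=aE_u^\dagger$. By (\ref{iso}) and (\ref{dirac}),
\[
[\ell X,E_u^\dagger\chi]=\ell E_u=0,\qquad [\ell X,\ell'X]=\ell J\ell'^\dagger=0 .
\]
Before the reduction, the first class representative of $\ell X$ is the local expression $\ell(X-J\chi)$.

This completes the classification. {\it The second class constraints are (\ref{theta}). The PFCs are $E_u^\dagger\chi$, and the secondary first class constraints are given by $\cI$. The Dirac bracket of the fields is the differential operator $J$ of (\ref{J}).}

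\section{Construction of the gauge generator}

Define
\begin{equation}
\Phi=-E_u^\dagger\cK_0=E_u^\dagger H_0,\qquad \cD\ell=\tau\ell-\ell J\cK_0=\dot\ell+\ell JH_0\quad(\ell\in\cI).
\end{equation}
The rows of $\Phi$ lie in $\cI$. The map $\cD$ is the time derivative along the reduced evolution. It takes $\cI$ to itself and obeys $\cD(a\ell)=a\cD\ell+\dot a\ell$ for local $a$.

Let $b$ be a polynomial row and write $\beta=bE_u^\dagger=\sum_j\tau^j\beta_j$ with local $\beta_j$. Repeated use of $\tau\ell=\cD\ell+\ell J\cK_0$ gives
\begin{equation}
\beta\Phi=\sum_j\cD^j(\beta_j\Phi)+cJ\cK_0,\qquad c=\sum_i\tau^ic_i,\qquad c_i=\sum_{j>i}\cD^{j-1-i}(\beta_j\Phi).
\label{chain}
\end{equation}
Since $\cK_0=(E_z+E_u)^\dagger\cK_0=\Omega_0J\cK_0-\Phi$, we find
\begin{equation}
b\cK_0=(b\Omega_0-c)J\cK_0-\sum_j\cD^j(\beta_j\Phi).
\label{master}
\end{equation}
The row $b\Omega_0-c$ is unchanged by right multiplication by $E_z$, and $J\cK_0=E_z\tau+O(1)$. The first term in (\ref{master}) therefore has positive degree in $\tau$ unless $b\Omega_0=c$.

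This has two consequences. First, $\cI$ is generated by the rows of $\Phi,\cD\Phi,\cD^2\Phi,\dots$. Second, it determines all Noether identities $b\cK=0$. Such an identity is equivalent to $bE^\dagger=0$ together with $b\cK_0=0$. As $bE_z^\dagger=b\Omega_0J$, these conditions say that
\begin{equation}
b=\beta+cJ,\qquad \sum_j\cD^j(\beta_j\Phi)=0 .
\label{closure}
\end{equation}
Conversely, by (\ref{chain}), every $\beta=\beta E_u^\dagger$ satisfying the second equation gives an identity through the first.

To each such $\beta$ we associate the generator
\begin{equation}
G=\int d^dx\sum_i\big((-\partial_t)^i\epsilon\big)\,\big(\beta_i\chi-c_iX\big).
\label{G}
\end{equation}
It is a local combination of first class constraints. Its coefficients form a chain of the kind introduced by Castellani \cite{cast}, namely $c_{i-1}=\cD c_i+\beta_i\Phi$ with $\cD c_0+\beta_0\Phi=0$. Using (\ref{dirac}), we get
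\begin{equation}
\delta X=[X,G]=\sum_i(\beta_i^\dagger-Jc_i^\dagger)(-\tau)^i\epsilon=b^\dagger\epsilon .
\label{map}
\end{equation}
The gauge symmetries of (\ref{first}) are exactly the adjoints of its Noether identities. So {\it (\ref{map}) is a one to one correspondence between the generators (\ref{G}) and the gauge symmetries of the action (\ref{action}).} The additional restrictions of \cite{bmp,MP} read $\delta\xi_j=\frac{d}{dt}\delta\xi_{j-1}$. They are rows of the equation $\cK\,\delta X=0$, and hence they hold identically.

It remains to count the parameters and to show that the algorithm stops. Consider columns $w=w_0+O(\tau^{-1})$ with $\cK w=0$. They obey $Ew=0$ and $\Xi_0\cK_0w=0$, so $w_0$ lies in the range of $E_u$. Every element of that range occurs, because $\cK(1-E-\Xi_0\cK_0)=0$. On the other hand, (\ref{congr}) shows that these columns are the $\cQ\,(w',0,0)^T$ with $w'=O(1)$ in the range of $\tau^\nu P\tau^{-\nu}$. If $\cQ_0$ is the leading coefficient of $\cQ$, then
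\begin{equation}
{\rm range}\,E_u=\cQ_0\,({\rm range}\,P_0\oplus0\oplus0).
\label{range}
\end{equation}
The operator $\cQ_0$ is local with a local inverse. Let $\rho$ be an $N\times(N-r)$ matrix of functions whose columns are a basis of the range of $P_0$, in a coordinate patch if necessary. By (\ref{range}) the range of $E_u$ has a local basis of $N-r$ elements. This is the number of PFCs.

By (c), $\delta\phi=Pf\rho\,\epsilon$ is a gauge symmetry with $N-r$ parameters. Its first order form is
\begin{equation}
\delta X=\cQ\,(\tau^\nu Pf\rho,\,0,\,0)^T\epsilon .
\label{basis}
\end{equation}
The operator in (\ref{basis}) is a polynomial, by the elimination described in Sec.~2. Its degree is $s=\nu+\deg f$, and the columns of its leading coefficient $\cQ_0(f_0\rho,0,0)^T$ are a basis of the range of $E_u$. Hence its $N-r$ columns are independent. The leading coefficient of any other gauge symmetry also lies in the range of $E_u$. Subtracting leading terms successively, we express that symmetry through (\ref{basis}) with coefficients which are series in $\tau^{-1}$. There are thus exactly $N-r$ independent parameters.

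Finally, apply (\ref{closure}) to the adjoint of (\ref{basis}). The top coefficient $\beta_s$ satisfies $a\beta_s=E_u^\dagger$ for some local $a$, so $\Phi=a\beta_s\Phi$. The second equation of (\ref{closure}) and the Leibniz rule then express $\cD^s\Phi$ locally through the $\cD^j\Phi$ with $j<s$. Therefore $\cI$ is finitely generated. {\it Dirac's algorithm terminates, and the number of independent gauge parameters and the number of PFCs are both $N-r$.}

\section{Classification of the constraints in Minkowski space}

We return to inertial coordinates, where all coefficients are constant. Local operators are then matrices over $\mathsf S=\mathbb R[\partial_1,\dots,\partial_d]$. The Quillen-Suslin theorem \cite{QS} states that finitely generated projective modules over a polynomial ring over a field are free. So the ranges of $E$, $E_z$ and $E_u$ have local bases, and the projectors can be traded for independent fields by an invertible local redefinition. Let $n_y$, $n_z$ and $N-r$ be their ranks.

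\subsection{Number of constraints}

For a matrix of series, consider the highest degree in $\tau$ among its nonzero minors of maximal size. This number is additive in direct sums. By the Cauchy-Binet formula it is unchanged under multiplication by a matrix which is $O(1)$ together with its inverse. From (\ref{congr}) its value for $\cK$ is $\delta-2\nu r+2\nu N$.

We can also compute it from the splitting of Sec.~3.3. The block on the range of $E$ has a polynomial inverse and contributes zero. The rank of $\cK_0$ is the trace of the projector $\Xi_0\cK_0=E_z+O(\tau^{-1})$, which is $n_z$. Since $\Omega_0$ has the same rank, $\cK_0$ contributes $n_z$. Using $n_y+n_z+N-r=(2\nu+1)N$, we get
\begin{equation}
n_z=\delta+2\nu(N-r),\qquad n_y=(2\nu+1)r-\delta .
\label{ranks}
\end{equation}

To find the rank of $\cI$, work over the field of fractions of $\mathsf S$. Let $\delta_0$ be the degree of the greatest common divisor of the $r\times r$ minors of $K$. The divisor is a factor of $f$, so its total degree equals its degree in $\tau$. Consider polynomial rows modulo the field equations. By the Smith normal form, those annihilated by a nonzero polynomial in $\tau$ form a space of dimension $\delta_0$. By Sec.~2 this space is the same for $K$ and for $\cK$.

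Modulo the rows of $E$ and $J\cK_0$, every row reduces uniquely to $\ell+\gamma E_u$, with $\ell=\ell E_z$ independent of $\tau$ and $\gamma$ a polynomial. The remaining relations are the elements of $\cI$. Multiplication by $\tau$ sends $\ell$ to $\ell JH_0E_z+\ell J\Phi^\dagger$, where the second term is a multiple of $E_u$. Once such a term is present, its degree grows with each further multiplication. So a row is annihilated by a polynomial exactly when $\gamma E_u=0$ and
\[
\ell(JH_0)^jJ\Phi^\dagger=(-1)^j\,\ell J(\cD^j\Phi)^\dagger=0\qquad\text{for all } j\ge0 .
\]
These $\ell$ form the orthogonal complement of $\cI$ with respect to $J$, which is nondegenerate on the rows $\ell=\ell E_z$. Hence $\delta_0=n_z-2\,{\rm rank}\,\cI$. With (\ref{ranks}) this gives Table~1.

\begin{table}[h]
\caption{Number of independent constraints of the Lagrangian (\ref{first})}
\centering
\begin{tabular}{l c c}
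\\[-1ex]
\hline\hline\\[-2ex]
 & First class & Second class\\[0.5ex]
\hline\\[-2ex]
Primary & $N-r$ & $2\nu N+r$\\[0.5ex]
\hline\\[-2ex]
Secondary & $\nu(N-r)+\frac12(\delta-\delta_0)$ & $(2\nu+1)r-\delta$\\[0.5ex]
\hline\hline
\end{tabular}
\end{table}

The phase space has $2(2\nu+1)N$ variables. Subtracting the second class constraints once and the first class constraints twice leaves $\delta_0$. This agrees with the covariant count of \cite{LPS}.

\subsection{Reducibility}

The $N-r$ symmetries (\ref{basis}) give all the others if series in $\tau^{-1}$ are allowed. We now ask when some set of $N-r$ symmetries gives all the others with differential operators alone. Equivalently, we ask when the module $Z$ of Noether identities is free over $\mathsf S[\tau]$. This is the syzygy module considered in \cite{FLS}. Let $\tau$ act on $\cI$ as $\cD$. Then (\ref{closure}) is the exact sequence
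\begin{equation}
0\to Z\to\mathsf S[\tau]^{N-r}\to\cI\to0 .
\label{seq}
\end{equation}

Suppose that $\cI$ is free over $\mathsf S$. It then has a second free presentation over $\mathsf S[\tau]$, given by the injective map $\tau-\cD$ of $\cI[\tau]$ to itself. By Schanuel's lemma $Z$ is projective, and hence free.

Conversely, suppose that $Z$ is free, and evaluate (\ref{seq}) at a complex spatial momentum $k$. The kernel of $Z_k\to\mathbb C[\tau]^{N-r}$ is ${\rm Tor}_1^{\mathsf S}(\cI,\mathbb C_k)$, which is finite dimensional because $\cI$ is finitely generated over $\mathsf S$. It is also a submodule of the free $\mathbb C[\tau]$-module $Z_k$, so it vanishes. As this holds for every $k$, the module $\cI$ is projective, and hence free.

Thus {\it one parameter for each PFC suffices to write all gauge symmetries locally if and only if the first class constraints have an irreducible generating set.} Both alternatives occur. The two-form in $3+1$ dimensions is a familiar reducible case, with $N-r=3$ and four parameters in $\delta B_{\mu\nu}=\partial_\mu\epsilon_\nu-\partial_\nu\epsilon_\mu$.

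\subsection{Examples}

For the Chern-Simons extension of order $n$, the wave operator is $F(W)W$, where $W=*d$ and $F$ is a polynomial of degree $n-1$. The eigenvalues of $W$ are $0$ and $\pm w$, with $w^2$ proportional to $p^2$. The $2\times2$ minors are constant multiples of $F(w)F(-w)\,p_\mu p_\rho$. So $N=3$, $r=2$, $\delta=2n$ and $\delta_0=2n-2$.

The model (\ref{mcs}) has $n=3$ and $\nu=1$. Table~1 gives one PFC, two secondary first class constraints, eight primary second class constraints and no secondary ones. The reduced phase space has four variables. These are the numbers found in \cite{MP}, where six of the eight constraints are used to eliminate the multipliers and their momenta. For $\delta A_\mu=\partial_\mu\epsilon$ the row $\beta$ has degree two. The generator (\ref{G}) then contains $\ddot\epsilon$, $\dot\epsilon$ and $\epsilon$, as it does there.

As a second example take linearised gravity in $3+1$ dimensions, with the spin two and spin zero parts of the Einstein operator multiplied by nonzero polynomials $f_2(\Box)$ and $f_0(\Box)$ of degrees $a_2$ and $a_0$. Here $N=10$ and $r=6$. Let $g_I$ be the maximal minors of $\epsilon_\mu\mapsto p_\mu\epsilon_\rho+p_\rho\epsilon_\mu$. They have degree four and no common factor. The $6\times6$ minors of the transverse projector are proportional to $g_Ig_{I'}/(p^2)^4$, so those of $K$ are proportional to $(p^2)^2f_2^5f_0\,g_Ig_{I'}$. Hence $\delta_0=4+10a_2+2a_0$ and $\delta=\delta_0+8$. There are four PFCs and $4\nu+4$ secondary first class constraints, whatever the two polynomials are.

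\section{Extension to spacetimes of constant curvature}

Now let the background be a region of Minkowski, de Sitter or anti-de Sitter space, and let $t$ be any time function with spacelike level surfaces. The fields are tensors, with any index symmetries and trace conditions. The action is built from them with the metric, the volume form, covariant derivatives and constant couplings. Minors are no longer available, and we have to prove (a)--(c) in another way.

We raise the indices of $K$ and divide by the volume density, which does not affect (a)--(c). Then $K$ belongs to the algebra $\cA$ of differential operators that commute with the Lie derivatives along all Killing vectors. The principal symbol of an element of $\cA$ is a Lorentz equivariant homogeneous polynomial in a covector $p$. Every such polynomial occurs, since $p$ can be replaced by symmetrised covariant derivatives.

The algebra $\cA$ has a central element $\cC$ with symbol $p^2$. In flat space it is $\Box$. Otherwise it is the suitably normalised quadratic Casimir operator formed from the Lie derivatives. Since the slices are spacelike, $\cC=g^{tt}\tau^2+O(\tau)$ is invertible as a series.

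Hilbert's finiteness theorem states that the polynomial covariants of a reductive group form a finitely generated module over its invariants \cite{PV}. Here the invariants are the polynomials in $p^2$. The module is graded and torsion free, so it has a finite homogeneous basis. Lifting this basis gives a basis $A_1,\dots,A_m$ of $\cA$ over $\mathbb R[\cC]$.

Let $\hat\cA$ be the algebra of sums $\sum_i h_i(\cC)A_i$, where the $h_i$ are Laurent series in $\cC^{-1}$. A nonzero element has an order $\mu$ and a nonzero symbol $\sigma$, which is an equivariant polynomial divided by a power of $p^2$. As a series in $\tau$ it equals
\begin{equation}
\sigma(dt)\,\tau^\mu+O(\tau^{\mu-1}).
\label{lead}
\end{equation}
Sums of terms whose orders tend to $-\infty$ converge in $\hat\cA$.

Each symbol has a generalised inverse. For timelike $p$ the metric $g_{\alpha\beta}-2p_\alpha p_\beta/p^2$ is positive definite. The adjoint $\sigma^*$ with respect to it is again a symbol of order $\mu$. The matrix $\sigma^*\sigma/(p^2)^\mu$ is diagonalisable, and by equivariance and homogeneity its eigenvalues do not depend on $p$. Choose a real polynomial $q$ with $q(x)=1/x$ at the nonzero eigenvalues. Then
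\begin{equation}
\sigma^+=q\!\left(\frac{\sigma^*\sigma}{(p^2)^\mu}\right)\frac{\sigma^*}{(p^2)^\mu}
\end{equation}
is a symbol of order $-\mu$, with $\sigma\sigma^+\sigma=\sigma$ and $\sigma^+\sigma\sigma^+=\sigma^+$.

We now build $Y$ in steps, starting from $Y=0$. Suppose that $Y\in\hat\cA$ obeys $YKY=Y$ and that $YK$ has order at most zero. If $K_1=K-KYK$ is not zero, let $\sigma$ be its symbol and choose $B\in\hat\cA$ with symbol $\sigma^+$. Then $e=BK_1$ has order zero and $e^2-e$ has negative order.

The completion of $\mathbb R[x]$ in powers of $x^2-x$ is $\mathbb R[[x]]\times\mathbb R[[x-1]]$. Let $h$ be the element equal to $0$ in the first factor and to $1/x$ in the second. It satisfies $xh^2=h$, and $h=x$ modulo $x^2-x$. The series $h(e)$ converges, and $B_1=h(e)B$ has symbol $\sigma^+$ and obeys $B_1K_1B_1=B_1$. Put
\[
B_2=(1-YK)B_1(1-KY).
\]
Using $K_1=K(1-YK)=(1-KY)K$, we find
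\[
YKB_2=B_2KY=0,\qquad B_2KB_2=B_2,\qquad B_2K=(1-YK)B_1K_1 .
\]
So $Y+B_2$ satisfies the same two conditions as $Y$.

The projector $B_2K$ is orthogonal to $YK$. It is not zero, because $KB_2K=K_1B_1K_1$ has symbol $\sigma$. A nonzero projector cannot have negative order. Replacing $Y$ by $Y+B_2$ therefore raises the rank of the order zero symbol of $YK$. After at most $N$ steps we must have $K_1=0$. This is (a), and (b) follows from (\ref{lead}).

Finally, $KYK=K$ is a finite linear system for the coefficients $h_i$ of $Y$, with coefficients in $\mathbb R[\cC]$. Its general solution is a rational solution plus a combination, with Laurent series coefficients, of rational solutions of the homogeneous system. Truncating these series, we obtain a rational solution which differs from $Y$ by terms of arbitrarily low order, and so still satisfies (b). If $f(\cC)$ is a common denominator of its coefficients, then $Pf$ is a differential operator. This is (c). Hence {\it all the results of Secs.~3 and 4 hold on every spacetime of constant curvature, for every spacelike slicing.}

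\section{Conclusion}

The Hamiltonian analysis of \cite{MP} has three outcomes: local Dirac brackets, a generator with the correct number of parameters, and an exact map to the symmetry of the action. We have shown that all three hold for every free covariant theory of tensor fields on a spacetime of constant curvature. The reason is that Lorentz invariance ties the number of time derivatives to the total number of derivatives. This provides a generalised inverse of the wave operator with the properties (a)--(c), and the constraints and brackets can be read off from its expansion in $\partial_t^{-1}$. The result applies to massive, massless and partially massless fields of any integer spin, and to higher curvature gravity linearised about a maximally symmetric vacuum.

The hypotheses cannot simply be dropped. For a scalar field on null slices, $K=2\partial_1\tau+\dots$ and the primary constraint has the bracket $2\partial_1$, which has no local inverse. Read in inertial coordinates, the same operator is a counterexample without Lorentz invariance.

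We have not treated fermions or interactions. In particular, nothing is claimed about the nonlinear particle models of \cite{bmp}. For the free theories considered here, the mismatch between PFCs and independent gauge parameters discussed in that work does not occur at any derivative order.

\end{document}
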